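\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Gal}{Gal}
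\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Ihara's question over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ihara asked whether the pro-$p$ fundamental group of $\PP^1\smallsetminus\{0,1,\infty\}$ cuts out the largest extension of $\Q$ that it possibly could. We treat the corresponding question over a finite extension $K$ of $\Qp$. For every curve over $K$ with enough rational punctures, and for almost every base point, we show that the pro-$p$ fundamental group cuts out the whole maximal pro-$p$ extension of $K(\mu_p,J[p])$, where $J$ is the Jacobian. There is no hypothesis on $p$ or on the reduction of the curve. In genus zero, $[K:\Qp]+3$ punctures are enough, whereas $[K:\Qp]$ punctures in general are not.
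\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question of Ihara}\label{ss:question}
We begin with the setting. Let $p$ be a prime, $K$ an extension of $\Qp$ of finite degree $d$, and $G:=\Gal(\overline K/K)$. Let $\overline X$ be a smooth projective geometrically connected curve of genus $g$ over $K$, with Jacobian $J$. Let $\Sigma\subset\overline X(K)$ be a set of $r\ge3$ points, and put $X:=\overline X\smallsetminus\Sigma$.

For $x\in X(K)$, let $\Delta=\Delta(X,x)$ be the maximal pro-$p$ quotient of $\pi_1(X_{\overline K},x)$. It is a free pro-$p$ group on which $G$ acts. We write $\Omega(X,x)$ and $\Omega(X)$ for the fixed fields of the kernels of
\[
G\to\Aut(\Delta)\qquad\text{and}\qquad G\to\Out(\Delta).
\]
Put $K_1:=K(\mu_p,J[p])$, and let $K_1(p)$ be its maximal pro-$p$ extension. There is an exact sequence
\begin{equation}\label{eq:H1}
0\to\Zp(1)^{r-1}\to\Delta^{\ab}\to T_pJ\to0,
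\end{equation}
and the kernel of $\Aut(\Delta)\to\GL(\Delta^{\ab}/p)$ is a pro-$p$ group. Hence
\begin{equation}\label{eq:incl}
K_1(\mu_{p^\infty})\subset\Omega(X)\subset\Omega(X,x)\subset K_1(p).
\end{equation}

For $\PP^1\smallsetminus\{0,1,\infty\}$ over $\Q$, the corresponding upper bound is the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$. Ihara's question \cite{Ih,AI} is whether that bound is attained. Work of Sharifi, combined with a theorem of Brown, gives the following.

\begin{thm}[\cite{Sh,Br}]\label{thm:sharifi}
Ihara's question has a positive answer when $p$ is an odd regular prime.
\end{thm}

Ishii has studied the analogue for once-punctured CM elliptic curves, see \cite{Is}. Our subject is the local form of the problem.

\begin{question}\label{q}
Is the upper bound in \eqref{eq:incl} attained? That is, does $\Gal(K_1(p)/K)$ act faithfully on the pro-$p$ fundamental group?
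\end{question}

\begin{rem}
The outer action of $G$ on the \emph{profinite} fundamental group of a hyperbolic curve is always faithful, by Belyi, Matsumoto and Hoshi--Mochizuki; see \cite[Thm.~C]{HoM}. Neither that result nor Theorem \ref{thm:sharifi} answers Question \ref{q}. Indeed the answer is negative for the outer action of $\PP^1\smallsetminus\{0,1,\infty\}$ over $\Qp$ when $p$ is odd and regular (\S\ref{ss:compare}). We know of no curve over a $p$-adic field for which a positive answer has been given before.
\end{rem}

\subsection{A positive answer for curves with enough punctures}
A \emph{disc} in $X(K)$ is an open subset identified with $\mathcal O_K\cong\Zp^d$ by a local coordinate. A subset of $X(K)$ is \emph{negligible} if it is covered by countably many sets, each of which is the zero locus in a disc of a nonzero convergent power series in the $d$ coordinates. A negligible set is meagre and has measure zero. If $K=\Qp$, it is countable. We say that a property holds for \emph{almost all} $x$ if it holds outside a negligible set. Put
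\[
r(0,d):=d+3,\qquad r(g,d):=\bigl((d+3)\,16^{(2g+1)^2}\bigr)^{4g+1}+2\quad(g\ge1).
\]

\begin{thm}\label{thm:main}
Let $\overline X$ and $\Sigma$ be arbitrary, with $r\ge r(g,d)$. Then $\Omega(X,x)=K_1(p)$ for almost all $x\in X(K)$.
\end{thm}

In genus zero, good reduction saves one puncture.

\begin{thm}\label{thm:good}
Let $\Sigma\subset\PP^1(K)$ consist of $d+2$ points with distinct reductions. Let $X^\circ\subset X(K)$ be the set of points whose reduction is not that of a point of $\Sigma$. Then $\Omega(X,x)=K(\mu_p)(p)$ for almost all $x\in X^\circ$.
\end{thm}

\begin{cor}\label{cor:outer}
For $x$ as in either theorem, $\Omega(X\smallsetminus\{x\})=K_1(p)$. In particular, let $p$ be odd. For all but countably many $\lambda\in\Zp$ with $\lambda\not\equiv0,1\pmod p$, the pro-$p$ outer Galois representation of $\PP^1_{\Qp}\smallsetminus\{0,1,\infty,\lambda\}$ cuts out exactly the maximal pro-$p$ extension of $\Qp(\mu_p)$.
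\end{cor}

\begin{rem}
\begin{enumerate}
\item The bound $d+3$ cannot be replaced by $d$ (Proposition \ref{prop:sharp}), so it is optimal up to an additive constant of at most $2$. We have not tried to optimize $r(g,d)$ for $g\ge1$.
\item In genus zero, Anderson and Ihara \cite{AI} give explicit generators of the field cut out by the outer action, the higher circular $p$-units. By Corollary \ref{cor:outer}, those attached to one suitable finite set of points generate $K(\mu_p)(p)$ over $K$.
\item Our method does not decide whether a prescribed point, for instance an algebraic one, is exceptional. It also says nothing about proper curves.
\end{enumerate}
\end{rem}

\subsection{Strategy of proof}
Let $L$ be the Lie algebra of the $\Qp$-unipotent completion of $\Delta(X,x)$, with lower central series $L=L_1\supset L_2\supset\cdots$. Suppose that $\Omega(X,x)\ne K_1(p)$. We find $\sigma\in G$ which acts trivially on $L$, but is detected by cocycles with values in large Tate twists of a fixed representation built from $L$. These twists occur in $L_n/L_{2n}$ with multiplicity roughly $(r-1)^{2n}$, and their cohomology comes from the Bloch--Kato exponential.

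On the other hand, the image of $G$ in $\End(L/L_{2n+1})$ spans a space of dimension at most roughly $\alpha^{2n}$, with $\alpha$ independent of $r$. For almost all $x$ this dimension is maximal within a non-abelian Bloch--Kato family. If $r-1>\alpha$, one of our cocycles deforms the representation inside that family so as to increase the dimension, which is absurd.

Three ideas come from earlier work. Gao and Liu \cite{GL} used large Tate twists to realize arbitrary torsion representations as quotients of crystalline lattices. The use of $H^1$ to bound the generators of a unipotent radical is as in Hain--Matsumoto \cite{HaM}. The Zariski density of the unipotent Albanese map is due to Kim \cite{Kim}.

\subsection{Structure of the paper}
The cocycles are constructed in \S\ref{s:twists}. The two growth estimates are proved in \S\ref{s:lie}, and the base point is varied in \S\ref{s:move}. In \S\ref{s:main} we deduce the results above and compare them with cases where faithfulness fails.

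\subsection{Notations}
Representations are continuous and finite-dimensional over $\Qp$, and cocycles are continuous. The cyclotomic character is $\chi$. We write $H(p)$ for the maximal pro-$p$ quotient of a profinite group $H$, and $\Lie^k(W)$ for the degree $k$ part of the free Lie algebra on $W$.

We put $B_e:=B_{\cris}^{\varphi=1}$. By \cite[\S1]{BK},
\begin{equation}\label{eq:fund}
B_e+B_{\dR}^+=B_{\dR},\qquad B_e\cap B_{\dR}^+=\Qp .
\end{equation}
For a de Rham representation $W$, let $H^1_e(G,W)$ be the image of the Bloch--Kato exponential $D_{\dR}(W)\to H^1(G,W)$. The cocycles with class in $H^1_e(G,W)$ are exactly those of the form
\begin{equation}\label{eq:He}
\sigma\mapsto y-\sigma y,\qquad y\in(B_e\otimes W)\cap\bigl(B_{\dR}^+\otimes W+D_{\dR}(W)\bigr).
\end{equation}
If $\sigma$ acts trivially on $W$, the value $\eta(\sigma)$ of a cocycle $\eta$ depends only on its class.

\section{Cocycles in large Tate twists}\label{s:twists}
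No curve appears in this section.

\subsection{Detecting a normal subgroup}
Let $K'/\Qp$ be a finite extension with $\mu_p\subset K'$. Recall from \cite[Thm.~7.5.11]{NSW} that $G_{K'}(p)$ has a minimal presentation with $[K':\Qp]+2$ generators and one relation. Its subgroup $\Gal(K'(p)/K'(\mu_{p^\infty}))$ is free pro-$p$, since $K'(\mu_{p^\infty})$ has $p$-cohomological dimension at most one. Recall also that a nontrivial finitely generated closed normal subgroup of a free pro-$p$ group is open \cite[\S8.6]{RZ}.

\begin{prop}\label{prop:detect}
Let $N\subset\ker\chi$ be a closed normal subgroup of $G$. Suppose that $G/N$ has an open pro-$p$ subgroup and that $H^1(N,\Fp)\ne0$. Then there is an open subgroup $H\supset N$ with the following property.

Let $E$ be a representation of $G$ whose kernel lies between $N$ and $H\cap\ker\chi$. Then there exist $\sigma\in N$ and integers $j\ge0$, $m_0\ge1$ such that, for every multiple $m$ of $m_0$, some cocycle $\eta\colon G\to E^{\otimes j}(m)$ satisfies $\eta(\sigma)\ne0$.
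\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Choice of $H$.} Take an open subgroup $H_0=G_{K'}$ containing $N$, with $H_0/N$ pro-$p$ and $\mu_{2p}\subset K'$. Then $N(p)$ is the kernel of $H_0(p)\to H_0/N$. It is a nontrivial normal subgroup of the free pro-$p$ group $F=\Gal(K'(p)/K'(\mu_{p^\infty}))$. The rank of $F$ is at least $2$, because $H_0(p)/F\cong\Zp$ and $H_0(p)$ needs at least three generators. So $N(p)$ is not procyclic, that is, $\dim H^1(N,\Fp)\ge2$.

The group $H^1(N,\Fp)$ is the direct limit of the groups $H^1(H,\Fp)$ for $H\supset N$ open. Choose $H\subset H_0$ such that $H^1(H,\Fp)\to H^1(N,\Fp)$ has rank at least $2$. The same then holds for every open $H'$ with $N\subset H'\subset H$. Put $e:=d\,[G:H']$. As $\dim H^1(H',\Fp)=e+2$, inflation-restriction shows that the pro-$p$ group $H'/N$ is generated by $e$ elements.

\textbf{Step 2.} \emph{A cocycle with values in measures.} Let $Q$ be the image of $G$ in $\GL(E)$. Choose an open uniform subgroup $Q'$ of the image of $H$, and let $H'\subset H$ be its preimage in $G$. The ring $\Lambda'=\Zp[\![Q']\!]$ is a noetherian domain \cite[Cor.~7.25]{DDMS}, so ranks of $\Lambda'$-modules are defined and additive. Let $H'$ act on $\Lambda'$ by left multiplication. The groups of cocycles below are then right $\Lambda'$-modules.

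By Step 1, $Z^1(H'/N,\Lambda')$ embeds in $\Lambda'^{\,e}$, so its rank is at most $e$. Every cocycle $H'\to\Lambda'$ factors through $H'(p)$, since $\Lambda'\rtimes Q'$ is pro-$p$. The presentation of $H'(p)$ therefore identifies $Z^1(H',\Lambda')$ with the kernel of a linear map $\Lambda'^{\,e+2}\to\Lambda'$, whose rank is at least $e+1$. Hence there are $z'\in Z^1(H',\Lambda')$ and $\sigma\in N$ with $z'(\sigma)\ne0$.

The $G$-module $\Lambda=\Zp[\![Q]\!]$ is induced from $\Lambda'$. By Shapiro's lemma there is $z\in Z^1(G,\Lambda)$ whose restriction to $H'$, projected to $\Lambda'$, is cohomologous to $z'$. Coboundaries vanish on $N$, so $f:=z(\sigma)$ is nonzero.

\textbf{Step 3.} \emph{Specialization.} View $f$ as a measure on $Q$. Polynomials in the matrix entries are dense in $C(Q,\Qp)$, so $f$ acts nontrivially on $E^{\otimes j}$ for some $j\ge0$. The character $\chi$ factors through $Q$, and $f$ acts on $E^{\otimes j}(m)$ by $\int_Q\chi(q)^m q^{\otimes j}\,df(q)$. This operator is continuous in $m\in\widehat\Z$. It is therefore nonzero for all multiples $m$ of some $m_0$. For such $m$, choose $w\in E^{\otimes j}(m)$ with $fw\ne0$, and put $\eta(\tau):=z(\tau)w$.
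\end{proof}

\subsection{The exponential in large twists}
\begin{lemma}\label{lem:BK}
If $W$ is de Rham, then $H^1_e(G,W(m))=H^1(G,W(m))$ for $m\gg0$.
\end{lemma}

\begin{proof}
For $m\gg0$, both $\mathrm{Fil}^0D_{\dR}(W(m))$ and $D_{\cris}(W(m))^{\varphi=1}$ vanish. The exponential is then injective by \eqref{eq:fund}, and its image has dimension $d\dim W$. For $m\gg0$ we also have $H^0(G,W(m))=0$ and, by duality, $H^2(G,W(m))=0$. The Euler characteristic formula gives $\dim H^1(G,W(m))=d\dim W$.
\end{proof}

\section{Two growth estimates}\label{s:lie}
In this section $x\in X(K)$ is arbitrary, and $L=L(X,x)$ is the Lie algebra of the $\Qp$-unipotent completion of $\Delta(X,x)$. If we forget the action of $G$, then $L$ is the degree completion of the free Lie algebra on $V:=L/L_2$. By \eqref{eq:H1}, $V$ contains $\Qp(1)^{r-1}$. A free pro-$p$ group of finite rank embeds in its unipotent completion, so the actions of $G$ on $\Delta$ and on $L$ have the same kernel.

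\subsection{Subquotients of large multiplicity}
We use two facts on free Lie algebras \cite[Thms.~0.6 and 2.5]{Re}.
\begin{itemize}
\item Subalgebras are free (Shirshov--Witt). In particular, commuting elements are linearly dependent.
\item In the free Lie algebra on $W\oplus W'$, the ideal generated by $W$ is free on $\bigoplus_iW'^{\otimes i}\otimes W$, embedded by iterated brackets (Lazard elimination).
\end{itemize}
For $a\ge3$ and $n\ge1$, put
\[
E_a:=L_a/L_{2a-1},\qquad A_n:=L_n/L_{2n},\qquad \nu_a:=\dim\Lie^{2a-1}(\Qp^{\,r-1})-1.
\]
By Witt's dimension formula,
\begin{equation}\label{eq:witt}
\lim_{a\to\infty}\nu_a^{1/(2a)}=r-1.
\end{equation}

\begin{lemma}\label{lem:lie}
\begin{enumerate}
\item An automorphism of $L$ which is trivial on $E_a$ is trivial on $L/L_{a-1}$.
\item For $k>j\ge0$, the representation $A_{ka}$ has a subquotient isomorphic to the direct sum of $\nu_a^{\,k-j-1}$ copies of $E_a^{\otimes j}\bigl((2a-1)(k-j)\bigr)$.
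\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be such an automorphism, and let $v\in L$, $w\in L_a$. Both $w$ and $[v,w]$ are fixed modulo $L_{2a-1}$, so $[\sigma v-v,w]\in L_{2a-1}$. If $\sigma v-v$ had a nonzero leading term of degree at most $a-2$, that term would commute with the nonzero space $\Lie^a(V)$. This is impossible.

(2) Let $C^kL_a$ denote the closed lower central series of $L_a$. By Shirshov--Witt, $C^kL_a/C^{k+1}L_a$ is the completion of $\Lie^k(L_a^{\ab})$. Since $A_a$ is a quotient of $L_a^{\ab}$, we obtain a $G$-equivariant surjection $C^kL_a\to\Lie^k(A_a)$. This map respects the grading given by a choice of free generators of $L$, and its target lives in degrees at most $k(2a-1)$. So it kills $C^kL_a\cap L_{2ka}$. As $C^kL_a\subset L_{ka}$, we see that $\Lie^k(A_a)$ is a subquotient of $A_{ka}$.

The kernel of $A_a\to E_a$ is $\Lie^{2a-1}(V)$. It contains $T\oplus T'$, where $T=\Qp(2a-1)$ and $T'=\Qp(2a-1)^{\nu_a}$. Let $T''$ be the quotient of this kernel by $T\oplus T'$. The resulting three-step filtration of $A_a$ induces a filtration of $\Lie^k(A_a)$ with associated graded $\Lie^k(T\oplus T'\oplus T''\oplus E_a)$. Each multihomogeneous component of the latter is thus a subquotient of $A_{ka}$. By Lazard elimination, one component contains
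\[
E_a^{\otimes j}\otimes T'^{\otimes(k-j-1)}\otimes T,
\]
which is the required representation.
\end{proof}

\subsection{The size of the Galois image}
Let $\delta_h(x)$ be the dimension of the $\Qp$-span of the image of $G$ in $\End(L/L_{h+1})$.

\begin{prop}\label{prop:growth}
There are a real number $\alpha<r(g,d)-1$ and a polynomial $C$, depending only on $g$ and $d$, such that $\delta_h(x)\le C(h)\,\alpha^h$ for all $h\ge1$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{A filtration.} By \eqref{eq:H1}, there is a $G$-stable filtration
\[
V=V^\ell\supset V^{\ell+1}\supset\dots\supset V^{2\ell}=0
\]
with semisimple graded pieces and $1\le\ell\le2g+1$. Let $S$ be the direct sum of the distinct simple constituents of $V$. Its dimension $s$ is at most $2g+1$.

Choose free generators of $L$ lifting a basis of $V$ adapted to this filtration. Give weight $i$ to those lifting elements of $V^i\smallsetminus V^{i+1}$. Let $F^wL$ be the closed span of the Lie monomials of weight at least $w$. We have $L_2\subset F^{2\ell}L$. Hence an automorphism of $L$ preserving $V^\bullet$ preserves $F^\bullet$, and it acts on $\gr_FL=\Lie(\gr V)$ through its action on $\gr V$. Moreover $F^{(2\ell-1)h+1}L\subset L_{h+1}$.

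Let $\mathbf H$ be the Zariski closure of the image of $G$ in $\Aut(L/L_{h+1})$, and let $\mathbf H^u$ be the kernel of its action on $\gr V$. Then $\mathbf H^u$ is unipotent, and $\mathbf R=\mathbf H/\mathbf H^u$ is reductive, possibly disconnected. Fix a Levi decomposition $\mathbf H=\mathbf H^u\rtimes\mathbf R$.

Put $\fn=\Lie\mathbf H^u$, and let $F^w\fn$ consist of the elements which raise $F^\bullet$ by $w$. Thus $F^1\fn=\fn$. Give $\fn^{\ab}$ the quotient filtration, and put $b_w:=\dim\gr^w\fn^{\ab}$. A derivation is determined by its values on generators, so
\begin{equation}\label{eq:grn}
\gr^w\fn\hookrightarrow\bigoplus_i\Hom\bigl(\gr^iV,\ \gr_F^{i+w}(L/L_{h+1})\bigr).
\end{equation}
The monomials occurring on the right have at most $(2\ell-1+w)/\ell\le w+1$ letters.

\textbf{Step 2.} \emph{Counting generators.} Let $W$ be a simple $\mathbf R$-module. An equivariant map $\fn^{\ab}\to W$ extends to an algebraic cocycle on $\mathbf H$ which vanishes on $\mathbf R$. Coboundaries vanish on $\mathbf H^u$, and $G$ is Zariski dense in $\mathbf H$. So we get an injection
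\begin{equation}\label{eq:gens}
\Hom_{\mathbf R}(\fn^{\ab},W)\hookrightarrow H^1(G,W).
\end{equation}
The target has dimension at most $(d+2)\dim W$. Hence the $W$-isotypic part of $\fn^{\ab}$ has dimension at most $(d+2)(\dim W)^2/\dim\End_{\mathbf R}(W)$. This is $d+2$ times the dimension of the space of matrix coefficients of $W$.

The coefficient spaces of distinct simple modules are linearly independent. By \eqref{eq:grn}, if $W$ occurs in $\gr^w\fn$, its coefficients are polynomials of degree at most $w+2$ in the $2s^2$ matrix entries of $S$ and $S^\vee$. Therefore
\[
b_w\le(d+2)(w+3)^{2s^2}\le(d+2)\,16^{s^2w}.
\]
With $\beta:=(d+3)16^{(2g+1)^2}$, we obtain
\begin{equation}\label{eq:beta}
\sum_{w\ge1}b_w\beta^{-w}\le1.
\end{equation}

If $g=0$ we choose $\beta$ differently. In this case $\ell=1$, and $\gr^w\fn$ is a sum of copies of $\Qp(w)$. By \eqref{eq:gens}, $b_1\le d+1$ and $b_w\le d$ for $w\ge2$. The sum in \eqref{eq:beta} is thus at most $1/\beta+d/(\beta-1)$, which is less than $1$ at $\beta=d+2$. So \eqref{eq:beta} holds for some $\beta$ with $1<\beta<d+2$, depending only on $d$.

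\textbf{Step 3.} \emph{Counting words.} The nilpotent Lie algebra $\fn$ has a generating set consisting of $b_w$ elements of $F^w\fn$ for each $w$; we give these weight $w$. By \eqref{eq:beta} and induction, there are at most $\beta^k$ words of total weight $k$ in these generators. Words of weight greater than $(2\ell-1)h$ act as zero. So the span of $\mathbf H^u$ in $\End(L/L_{h+1})$ has dimension at most $((4g+1)h+1)\beta^{(4g+1)h}$.

The matrix coefficients of $\mathbf R$ on $L/L_{h+1}$ are polynomials of degree at most $h$ in the entries of $S$. So the span of $\mathbf R$ has dimension at most $(h+1)^{s^2}$. The product of these two bounds is a bound for $\delta_h(x)$, and we take $\alpha:=\beta^{4g+1}$.
\end{proof}

\section{Moving the base point}\label{s:move}
In \S\ref{ss:family} and \S\ref{ss:dense} we fix $x_0\in X(K)$ and $h\ge2$, and write $L=L(X,x_0)$. Let $U$ be the unipotent group over $\Qp$ with Lie algebra $L/L_h$. It acts by conjugation on $L/L_{h+1}$.

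\subsection{A polynomial family of twists}\label{ss:family}
We need an explicit form of the non-abelian Bloch--Kato exponential of \cite{Kim}. Put $\cU:=U(B_{\dR})^G$. The logarithm identifies $\cU$ with $D_{\dR}(L/L_h)$, which we regard as a finite-dimensional vector space over $\Qp$.

By \eqref{eq:fund} and induction on the lower central series, each $u\in\cU$ can be written as
\begin{equation}\label{eq:factor}
u=(b^+)^{-1}b,\qquad b^+\in U(B_{\dR}^+),\quad b\in U(B_e).
\end{equation}
The pair $(b^+,b)$ is unique up to left multiplication by $U(\Qp)$. Since $u$ is invariant,
\[
c_u(\sigma):=b\,\sigma(b)^{-1}=b^+\sigma(b^+)^{-1}
\]
is a cocycle with values in $U(\Qp)$. It defines a new action on $L/L_{h+1}$,
\[
\rho_u(\sigma):=\Ad(c_u(\sigma))\circ\sigma,
\]
whose isomorphism class depends only on $u$.

\begin{lemma}\label{lem:poly}
The factorizations \eqref{eq:factor} can be chosen so that, for every $\sigma\in G$, the map $u\mapsto\rho_u(\sigma)$ is polynomial on $\cU$.
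\end{lemma}

\begin{proof}
Let $R$ be the ring of $\Qp$-polynomial functions on $\cU$. The identities \eqref{eq:fund} remain true after tensoring with $R$ over $\Qp$. So the tautological invariant point of $U(R\otimes B_{\dR})$ has a factorization as in \eqref{eq:factor}, and the resulting cocycle takes values in $U(R)$. Now specialize.
\end{proof}

\subsection{Zariski density}\label{ss:dense}
For $x\in X(K)$, let $P_x$ be the right $U$-torsor of \'etale paths from $x_0$ to $x$. Let $\mathbb E$ be the universal unipotent local system based at $x_0$, taken modulo the $h$-th power of the augmentation ideal. It has a $\Zp$-lattice, and $P_x$ is a closed subscheme of the affine space $\mathbb E_x$. Let $U^{\dR}$ and $\mathcal P\to X$ be the de Rham counterparts of $U$ and of the family $(P_x)$. We use the following two results. Neither requires good reduction.

\begin{thm}\label{thm:input}
\begin{enumerate}
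\item \textup{(Betts \cite[Thm.~1.4]{Be}.)} The local system $\mathbb E$ is de Rham, and its filtered flat bundle is the corresponding truncation of the universal unipotent connection. There are $G$-equivariant isomorphisms $P_x\otimes B_{\dR}\cong\mathcal P_x\otimes_KB_{\dR}$, compatible with identities, composition of paths and Hodge filtrations.
\item \textup{(Shimizu \cite{Shi}; see also \cite[\S3]{BS}.)} Let $\mathbb E$ be a de Rham local system with a $\Zp$-lattice. For $x$ close enough to $x_0$, parallel transport $D_{\dR}(\mathbb E_{x_0})\cong D_{\dR}(\mathbb E_x)$ is induced by an isomorphism of $(\varphi,N,G)$-modules $D_{\mathrm{pst}}(\mathbb E_{x_0})\cong D_{\mathrm{pst}}(\mathbb E_x)$.
\end{enumerate}
\end{thm}

In particular all the representations $L/L_n$ are de Rham, and $\cU=U^{\dR}(K)$. For curves with good reduction, the next statement is essentially \cite[Thm.~1]{Kim}.

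\begin{prop}\label{prop:dense}
There are a disc $\mathbb D\ni x_0$ and a map $u\colon\mathbb D\to\cU$ with the following properties.
\begin{enumerate}
\item For $x\in\mathbb D$, the quotient $L(X,x)/L_{h+1}(X,x)$ is isomorphic to $(L/L_{h+1},\rho_{u(x)})$ as a Lie algebra with $G$-action.
\item For every nonzero $\Qp$-polynomial $\Phi$ on $\cU$, the function $\Phi\circ u$ is a nonzero convergent power series on $\mathbb D\cong\Zp^d$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hodge filtration gives an algebraic reduction $F^0\mathcal P$ of $\mathcal P$ to the unipotent group $F^0U^{\dR}$, see \cite[\S1]{Kim}. As $X$ is affine, $F^0\mathcal P$ has an algebraic section $x\mapsto s_x$. By Theorem \ref{thm:input}(1), $s_x\in P_x(B_{\dR}^+)^G$.

On a small disc, let $x\mapsto\tau_x\in\mathcal P_x(K)$ be the horizontal section with $\tau_{x_0}=1$. The identity path lies in $D_{\cris}(\mathbb E_{x_0})^{\varphi=1}$. After shrinking the disc, Theorem \ref{thm:input}(2) shows that $\tau_x$ lies in $D_{\cris}(\mathbb E_x)^{\varphi=1}$. So $\tau_x\in P_x(B_e)^G$. Put $u(x):=s_x^{-1}\tau_x$. After shrinking again, $u$ is given by convergent power series over $K$ in a coordinate $z\in\mathcal O_K$.

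(1) Factor $u(x)$ as in \eqref{eq:factor}. The path $\gamma:=\tau_xb^{-1}=s_x(b^+)^{-1}$ is defined over $B_e\cap B_{\dR}^+=\Qp$, and $\gamma^{-1}\sigma(\gamma)=c_{u(x)}(\sigma)$. Conjugation by $\gamma$ gives the isomorphism.

(2) The formal section $\tau$ is Zariski dense in the total space $\mathcal P$. To see this, embed $K$ in $\mathbb C$. The Zariski closure of $\tau$ contains all its analytic continuations, and the monodromy group is Zariski dense in $U^{\dR}_{\mathbb C}$. Now the morphism $\mathcal P\to U^{\dR}$ defined by the section $s$ is surjective. It follows that $u^*\colon K[U^{\dR}]\to K[\![z]\!]$ is injective.

Let $\iota_1,\dots,\iota_d$ be the embeddings of $K$ into $\overline K$ over $\Qp$. After extension of scalars to $\overline K$, the ring of $\Qp$-polynomials on $\cU$ becomes $\bigotimes_i\overline K[U^{\dR}_{\iota_i}]$, and the $z_i:=\iota_i(z)$ become independent linear coordinates on $\mathbb D$. The map $\Phi\mapsto\Phi\circ u$ is then the tensor product of the $d$ conjugates of $u^*$, followed by the inclusion $\bigotimes_i\overline K[\![z_i]\!]\subset\overline K[\![z_1,\dots,z_d]\!]$. So it is injective.
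\end{proof}

\subsection{Base points with maximal image}
\begin{prop}\label{prop:max}
For almost all $x\in X(K)$ the following holds. For every $n\ge1$ and every $\sigma\in G$ acting trivially on $L(X,x)$,
\[
\dim\{\eta(\sigma):\eta\in H^1_e(G,A_n)\}\le\delta_{2n}(x),
\]
where $A_n=L_n(X,x)/L_{2n}(X,x)$.
\end{prop}

\begin{proof}
We may fix $n$. Put $h=2n$. Countably many discs as in Proposition \ref{prop:dense} cover $X(K)$, so we may also fix $x_0$ and $\mathbb D$.

Let $\delta(u)$ be the dimension of the span of $\rho_u(G)$. By Lemma \ref{lem:poly}, $\delta$ takes its maximum on a nonempty Zariski open subset of $\cU$. By Proposition \ref{prop:dense}, $u(x)$ lies in this subset for almost all $x\in\mathbb D$. Fix such an $x$, put $u=u(x)$, and take $b^+,b$ as in \eqref{eq:factor}. Then $\delta(u)=\delta_{2n}(x)$. We identify $A_n$ with the abelian ideal $L_n/L_{2n}$ of $\Lie U$, with $G$ acting by $\rho_u$.

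\textbf{Step 1.} \emph{A line in the family.} Let $\eta$ be a cocycle with class in $H^1_e(G,A_n)$. By \eqref{eq:He}, $\eta(\tau)=y-\rho_u(\tau)y$, where
\[
y=y^++y^0\in B_e\otimes A_n,\qquad y^+\in B_{\dR}^+\otimes A_n,\quad y^0\in D_{\dR}(A_n).
\]
The element $\Ad(b^+)^{-1}y^0$ is invariant for the untwisted action. So for $t\in\Qp$ the point
\[
u_t:=\exp\bigl(t\Ad(b^+)^{-1}y^0\bigr)\,u=\bigl(\exp(ty^+)\,b^+\bigr)^{-1}\bigl(\exp(ty)\,b\bigr)
\]
lies in $\cU$. The cocycle attached to this factorization is $\tau\mapsto\exp(t\eta(\tau))\,c_u(\tau)$. We have $(\ad A_n)^2=0$ on $L/L_{2n+1}$. Thus $\rho_{u_t}$ is isomorphic to
\[
\rho^t(\tau):=\bigl(1+t\ad\eta(\tau)\bigr)\rho_u(\tau).
\]

\textbf{Step 2.} \emph{Use of maximality.} Let $B$ be the span of $\rho_u(G)$, with basis $\rho_u(\tau_1),\dots,\rho_u(\tau_{\delta(u)})$. Suppose that $\ad\eta(\sigma)\notin B$. Then the operators
\[
\rho^t(\tau_1),\ \dots,\ \rho^t(\tau_{\delta(u)}),\ \ad\eta(\sigma)
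\]
are linearly independent for $t=0$, hence for some $t\ne0$. They all lie in the span of $\rho^t(G)$, because $\rho^t(\sigma)-1=t\ad\eta(\sigma)$. So $\delta(u_t)>\delta(u)$, a contradiction.

Hence $\ad\eta(\sigma)\in B$ for every $\eta$. The centre of $L/L_{2n+1}$ is $L_{2n}/L_{2n+1}$, so $\ad\colon A_n\to\End(L/L_{2n+1})$ is injective. The inequality follows.
\end{proof}

\section{Faithfulness and main theorems}\label{s:main}
In this section $N\subset G$ is the kernel of the action on $L(X,x)$. By \eqref{eq:incl}, we have $\Omega(X,x)=K_1(p)$ as soon as $H^1(N,\Fp)=0$.

Suppose that $H^1(N,\Fp)\ne0$. By \eqref{eq:incl}, Proposition \ref{prop:detect} applies to $N$ and provides an open subgroup $H$. By compactness, $H$ contains the kernel of the action on $L/L_{a-1}$ for large $a$. That kernel also lies in $\ker\chi$. By Lemma \ref{lem:lie}(1), we conclude:
\begin{equation}\label{eq:applies}
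\text{the conclusion of Proposition \ref{prop:detect} holds for $E=E_a$, for all $a\gg0$.}
\end{equation}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be as in Proposition \ref{prop:max}, and suppose that $H^1(N,\Fp)\ne0$. Let $\alpha$ and $C$ be as in Proposition \ref{prop:growth}, so that $\alpha<r-1$. By \eqref{eq:witt}, we can fix $a$ as in \eqref{eq:applies} with
\[
\nu_a>\alpha^{2a}.
\]
Let $\sigma\in N$, $j$ and $m_0$ be given by Proposition \ref{prop:detect} for $E_a$.

Take $k>j$ with $k\equiv j\pmod{m_0}$, and put
\[
W:=E_a^{\otimes j}\bigl((2a-1)(k-j)\bigr),\qquad M:=\nu_a^{\,k-j-1}.
\]
Evaluation at $\sigma$ is a nonzero map $H^1(G,W)\to W$. So on $H^1(G,W^M)$ it has rank at least $M$.

By Lemma \ref{lem:lie}(2), some subrepresentation $A'\subset A_{ka}$ surjects onto $W^M$. The functor $D_{\dR}$ is exact on de Rham representations. By Lemma \ref{lem:BK}, the map $H^1_e(G,A')\to H^1(G,W^M)$ is therefore surjective for large $k$. It follows that the values at $\sigma$ of the classes in $H^1_e(G,A')$ span a subspace of $A'$ of dimension at least $M$. These classes map into $H^1_e(G,A_{ka})$. Propositions \ref{prop:max} and \ref{prop:growth} now give
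\[
\nu_a^{\,k-j-1}\le\delta_{2ka}(x)\le C(2ka)\,(\alpha^{2a})^k.
\]
This fails for large $k$.
\end{proof}

\subsection{The case of good reduction}
A representation is \emph{mixed Tate} if it has a finite decreasing filtration whose $i$-th graded piece is a sum of copies of $\Qp(i)$. Such representations are semistable \cite[\S1.3]{CU}. Let $\cM$ be the category of those which are crystalline.

By \cite[\S\S1.2--1.3]{CU}, $\cM$ is tensor equivalent to the category of graded $\Qp$-vector spaces $W$ with an automorphism of $W\otimes K$ whose difference from the identity raises degrees. Take the logarithm of this automorphism and expand it in a basis of $K$. We find that $\cM$ is the category of finite-dimensional graded modules over the free Lie algebra $\fu$ on generators $s_{i,j}$ of degree $i$, for $i\ge1$ and $1\le j\le d$.

Thus the Tannaka group of $\cM$ is $\mathbf G=\exp(\widehat{\fu})\rtimes\mathbb G_m$. Torsors under $\mathbf G$ over $\Qp$ are trivial, so we may identify the graded and the forgetful fibre functors. This gives a homomorphism $G\to\mathbf G(\Qp)$ with Zariski dense image.

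\begin{proof}[Proof of Theorem \ref{thm:good}]
\textbf{Step 1.} \emph{The family lies in $\cM$.} Let $x_0\in X^\circ$ and $L=L(X,x_0)$. The quotients $L/L_n$ are mixed Tate. Their monodromy operator is a derivation of degree one for the grading by slopes, so it vanishes if it vanishes on $L/L_3$. The class of $L/L_3$ as an extension of $V$ by $\Lie^2(V)$ is given by Kummer classes of cross-ratios of points of $\Sigma\cup\{x_0\}$. These cross-ratios are units, so every $L/L_n$ lies in $\cM$.

Fix $k\ge1$, and use the notation of \S\ref{ss:family} with $h=k+1$. Every $\rho_u$ lies in $\cM$, because $\Ad(b)$ identifies it with $L/L_{k+2}$ over $B_e$.

The objects of $\cM$ with degrees in $[1,k+1]$ are all quotients of sums of copies of a single object, namely a sum of truncated free $\fu$-modules. By Zariski density, each element of the degree $k$ part $\fu_k$ acts on that object, and so on all of them, as a fixed element of $\Qp[G]$. By Lemma \ref{lem:poly}, the set
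\[
\cU':=\{u\in\cU:\ \fu_k\to\End(L/L_{k+2})\text{ is injective for }\rho_u\}
\]
is therefore Zariski open.

\textbf{Step 2.} \emph{The set $\cU'$ is not empty.} As a pro-object of $\cM$, the Lie algebra $L$ is graded. It is free on elements $e_0,\dots,e_d$ of degree one, and $s_{i,j}$ acts by a derivation $D_{i,j}$. By Lazard elimination, the elements $\xi_{i,j}:=(\ad e_0)^{i-1}e_j$ freely generate a Lie subalgebra.

For $t\in\Qp$, consider the graded homomorphism $\fu\to L\rtimes\fu$ with $s_{i,j}\mapsto(t^i\xi_{i,j},s_{i,j})$. It defines an algebraic cocycle $c\colon\mathbf G\to U$. In the action twisted by $c$, the generator $s_{i,j}$ acts by $D_{i,j}+t^i\ad\xi_{i,j}$. So an element $\Psi(s_{i,j})$ of $\fu_k$ acts by $t^k\ad\Psi(\xi_{i,j})$ plus terms of lower degree in $t$. Hence $\fu_k\to\End(L/L_{k+2})$ is injective for all but finitely many $t$.

It remains to see that $c|_G$ has the form $c_u$. Let $P$ be the $U$-torsor defined by $c$. Its coordinate ring $\mathcal O(P)$ is an ind-object of $\cM$ in degrees at most $0$, with only the constants in degree $0$. Projection of $D_{\cris}(\mathcal O(P))$ onto its slope zero part is a $\varphi$-equivariant algebra homomorphism. It gives an invariant point $b\in P(B_e)$. Projection of $D_{\dR}(\mathcal O(P))$ modulo $\mathrm{Fil}^1$ is a filtered algebra homomorphism to $K$. It gives an invariant point $b^+\in P(B_{\dR}^+)$. Invariance means that $c(\sigma)=b\,\sigma(b)^{-1}=b^+\sigma(b^+)^{-1}$. So $u=(b^+)^{-1}b$ lies in $\cU$, and $c|_G=c_u$.

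\textbf{Step 3.} \emph{Conclusion.} Apply Proposition \ref{prop:dense} for every $k$, on countably many discs covering $X^\circ$. We find that $\fu$, and hence $\mathbf G$, acts faithfully on $L(X,x)$ for almost all $x\in X^\circ$. For such $x$, the group $N$ acts trivially on every object of $\cM$.

Suppose that $H^1(N,\Fp)\ne0$. By \eqref{eq:applies}, there are $\sigma\in N$ and cocycles $\eta\colon G\to E_a^{\otimes j}(m)$ with $\eta(\sigma)\ne0$, for fixed $a,j$ and arbitrarily large $m$. By Lemma \ref{lem:BK}, the extension of $\Qp$ by $E_a^{\otimes j}(m)$ defined by $\eta$ is crystalline for large $m$, so it lies in $\cM$. But $\sigma$ acts nontrivially on it, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:outer}]
Let $\Delta'$ be the pro-$p$ fundamental group of $(X\smallsetminus\{x\})_{\overline K}$ at a rational tangential base point at $x$. The action of $G$ on $\Delta'$ preserves an inertia group $I$ at $x$. The quotient of $\Delta'$ by the normal closure of $I$ is $\Delta(X,x)$.

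Suppose that $\sigma\in G$ acts on $\Delta'$ as conjugation by $\gamma$. Then $\gamma$ normalizes $I$. The group $I$ is generated by a member of a basis of $\Delta'$, so it is its own normalizer. Thus $\gamma\in I$, and $\sigma$ acts trivially on $\Delta(X,x)$. This shows that $\Omega(X,x)\subset\Omega(X\smallsetminus\{x\})$, and \eqref{eq:incl} gives the first claim. The second is the case $K=\Qp$, $\Sigma=\{0,1,\infty\}$ of Theorem \ref{thm:good}.
\end{proof}

\subsection{Comparison with the case of few punctures}\label{ss:compare}
Let $p$ be odd and regular. The maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$ has a Galois group with $(p+1)/2$ generators, see \cite{Sh}. This group equals its decomposition group at $p$, since otherwise $\Q(\mu_p)$ would have an unramified cyclic extension of degree $p$. The local group $G_{\Qp(\mu_p)}(p)$ needs $p+1$ generators, so it does not inject. Therefore
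\[
\Omega(\PP^1_{\Qp}\smallsetminus\{0,1,\infty\})\ne\Qp(\mu_p)(p),
\]
and the fourth puncture in Corollary \ref{cor:outer} is necessary.

The number of punctures must also grow with the degree of $K$.

\begin{prop}\label{prop:sharp}
Let $K/\Qp$ be unramified of degree $d$, with $3\le d<p$. Let $\Sigma=\{a_1,\dots,a_{d-1},\infty\}\subset\PP^1(K)$, where the $a_i\in\Zp$ have distinct reductions. Then $\Omega(X,x)\ne K(\mu_p)(p)$ for all $x$ in a nonempty open subset of $X(K)$.
\end{prop}

\begin{proof}
Let $K'$ be the compositum of $K$ and $\Qp(\mu_p)(p)$. By \eqref{eq:incl} over $\Qp$, the group $G_{K'}$ acts trivially on $\Delta=\Delta(X,x_0)$ for $x_0\in X(\Qp)$. So it acts on $\Delta(X,x)\cong\Delta$ by conjugation through a homomorphism $c\colon G_{K'}\to\Delta$. Modulo the Frattini subgroup, $c$ is given by the Kummer characters of the elements $(x-a_i)/(x_0-a_i)$. Hence $c$ is surjective if these are independent in $K'^\times/K'^{\times p}$.

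We have $\Gal(K'/\Qp)=\Gal(K/\Qp)\times\Gal(K'/K)$. So $\Gal(K/\Qp)$ acts trivially on $H^1(\Gal(K'/K),\mu_p)$, which is the kernel of $K^\times/K^{\times p}\to K'^\times/K'^{\times p}$. Since $p\nmid d$, this kernel comes from $\Qp^\times$. It therefore suffices that the $x-a_i$ be independent in $K^\times/\Qp^\times K^{\times p}$. This group is identified with $\kappa/\Fp$ by $1+py\mapsto\bar y$, where $\kappa$ is the residue field of $K$.

Fix $x_1\in\mathcal O_K$ whose reduction $\xi$ generates $\kappa$ over $\Fp$, and let $x=x_1+py$. The class of $x-a_i$ is $\lambda_i+\bar y/(\xi-\bar a_i)$, with $\lambda_i$ independent of $y$. The elements $1/(\xi-\bar a_i)$ are linearly independent over $\Fp$. So each nontrivial linear relation among these classes holds for exactly $p$ values of $\bar y$. Up to scalars there are $(p^{d-1}-1)/(p-1)$ relations, which exclude fewer than $p^d$ values. Thus $c$ is surjective for $x$ in a nonempty open set.

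Suppose that $\Omega(X,x)=K(\mu_p)(p)$ for such an $x$. Then $c$ induces an isomorphism $\Gal(K(\mu_p)(p)/K')\cong\Delta$. This is a nontrivial finitely generated normal subgroup of infinite index in the free pro-$p$ group $\Gal(K(\mu_p)(p)/K(\mu_{p^\infty}))$, which is impossible.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[AI]{AI} G.~Anderson and Y.~Ihara, \emph{Pro-$l$ branched coverings of $\PP^1$ and higher circular $l$-units}, Ann. of Math. \textbf{128} (1988).

\bibitem[Be]{Be} L.~A.~Betts, \emph{Local constancy of pro-unipotent Kummer maps}, Proc. Lond. Math. Soc. \textbf{127} (2023); arXiv:2203.03701.

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[Br]{Br} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012).

\bibitem[BS]{BS} L.~A.~Betts and J.~Stix, \emph{Galois sections and $p$-adic period mappings}, Ann. of Math. \textbf{201} (2025).

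\bibitem[CU]{CU} A.~Chatzistamatiou and S.~\"Unver, \emph{On $p$-adic periods for mixed Tate motives over a number field}, Math. Res. Lett. \textbf{20} (2013); section numbers refer to arXiv:1110.0923.

\bibitem[DDMS]{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[GL]{GL} H.~Gao and T.~Liu, \emph{Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules}, Amer. J. Math. \textbf{142} (2020).

\bibitem[HaM]{HaM} R.~Hain and M.~Matsumoto, \emph{Weighted completion of Galois groups and Galois actions on the fundamental group of $\PP^1-\{0,1,\infty\}$}, Compositio Math. \textbf{139} (2003).

\bibitem[HoM]{HoM} Y.~Hoshi and S.~Mochizuki, \emph{On the combinatorial anabelian geometry of nodally nondegenerate outer representations}, Hiroshima Math. J. \textbf{41} (2011).

\bibitem[Ih]{Ih} Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986).

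\bibitem[Is]{Is} S.~Ishii, \emph{On graded Lie algebras associated to once-punctured elliptic curves with complex multiplication}, arXiv:2602.00615.

\bibitem[Kim]{Kim} M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. RIMS \textbf{45} (2009).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford Univ. Press, 1993.

\bibitem[RZ]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem[Sh]{Sh} R.~Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. \textbf{70} (2002).

\bibitem[Shi]{Shi} K.~Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compositio Math. \textbf{158} (2022).

\end{thebibliography}

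\end{document}
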